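# Supersymmetric Janus solutions between distinct vacua of ω-deformed N=8 gauged supergravity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the existence of supersymmetric Janus solutions with different $AdS_4$ vacua at their two ends in dyonic $SO(8)$ gauged supergravity, for every value of $\omega$. For $\omega\neq0$ the $SU(3)$ invariant sector has seven supersymmetric vacua, and we join fifteen of their twenty-one pairs. The solutions are of type $SO(8)/G_2$, $SO(8)/U(3)$, $SO(8)/SU(3)$, $G_2/G_2$, $G_2/U(3)$ and $G_2/SU(3)$, and come in families with one to three parameters. For $\omega=0$ we join every pair of distinct vacua of this sector, and the solutions uplift to M-theory. The construction rests on a gluing theorem for four-dimensional $N=1$ supergravity, which produces an interface from two RG flows with a common infrared vacuum. The required flows are established analytically.

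## 1 Introduction

An $AdS_3$-sliced domain wall with an $AdS_4$ vacuum at each end is dual to a conformal interface between two three-dimensional CFTs. Solutions of this kind descend from the Janus solution of [1], and are called RG interfaces when the two vacua differ. We study them in the $\omega$-deformation [2] of $SO(8)$ gauged supergravity [3]. The vacua of its $SU(3)$ invariant sector were charted in [4], and the flows between them were found numerically in [5, 6, 7].

For $\omega=0$, numerical evidence for $SO(8)/G_2$ and $G_2/G_2$ interfaces was given in the two-scalar $G_2$ sector in [8]. These were later constructed by direct shooting in [9], and treated perturbatively in [10]. The four-scalar $SU(3)$ sector was explored numerically at $\omega=0$ and $\omega=\pi/8$ in [11]. The solutions presented there return to the $SO(8)$ vacuum at both ends, and the other phases are identified with intermediate plateaus. The range $0<\omega<\pi/8$ was left open. Related interfaces in $ISO(7)$ supergravity [12] and in five dimensions [9, 13] are also known only numerically.

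In this paper we prove existence, for all $\omega$, of solutions that converge to the prescribed vacua. To our knowledge, no solution of this theory had been obtained with a $U(3)$ or $SU(3)$ vacuum at one end and a different vacuum at the other. The $G_2/SU(3)$ and $\overline G_2/U(3)$ interfaces do not appear in [11] even as plateaus.

The starting point is an observation of [9]: a family of RG interfaces can degenerate into a Poincaré invariant flow. We reverse this limit and carry it out on both sides at once. The tools are Shilnikov's boundary value method [14], the continuation of intersection numbers in Morse theory [15], and the device of moving a vacuum to the origin of field space [16, 4].

Section 2 describes the truncation, its vacua and the BPS equations. Section 3 proves the gluing theorem, and section 4 establishes the flows. The Janus solutions for $\omega=0$ and $\omega\ne0$ are given in sections 5 and 6, and section 7 discusses what remains open.

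## 2 Dyonic SO(8) gauged supergravity

### 2.1 SU(3) truncation

We set the gauge coupling to $1/\sqrt2$ and combine the four scalars of [11] into $z=e^{i\chi}\tanh\zeta$ and $w=e^{i\phi}\tanh\xi$. They parametrize a product $M$ of two discs. The Lagrangian is [4]

$$e^{-1}\mathcal L=\tfrac12R-g(\partial x,\partial x)-|\nabla W|^2+3W^2,\qquad g=\frac{3|dz|^2}{(1-|z|^2)^2}+\frac{4|dw|^2}{(1-|w|^2)^2},\tag{1}$$

with

$$W=\frac{|\mathcal W|}{(1-|z|^2)^{3/2}(1-|w|^2)^2},\qquad \mathcal W=a(1+w^4)+2bw^2,\tag{2}$$

$$a=e^{i\omega}+e^{-i\omega}z^3,\qquad b=3(e^{-i\omega}z+e^{i\omega}z^2).$$

Supersymmetric $AdS_4$ vacua are the critical points of $f=\log W$. The index $i(p)$ of a vacuum $p$ is the number of negative eigenvalues of the Hessian of $f$.

The map $w\to-w$ is a gauge transformation, and we count vacua modulo it. The reflection
$$\iota:(z,w,\omega)\to(-i\bar z,\,i\bar w,\,\pi/4-\omega)$$
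also preserves $W$. We take $0\le\omega<\pi/4$, which covers all inequivalent theories [2].

We abbreviate $n=|z|^2$, $t=w^2$, $y=-b/a$ and

$$\gamma=\cosh2\xi,\quad\alpha=\frac1{\sinh^22\xi},\quad\beta=1+\alpha,\quad C=\cos2\phi,\quad k=\frac{\sin2\phi}{\gamma},$$

$$T=\tfrac12(t+t^{-1})=(1+2\alpha)C-2i\beta k,\quad Y=C-ik,\quad\delta=T-Y,\quad\delta'=T-\bar Y.\tag{3}$$

Then $|\delta|^2=4\alpha^2+k^2$ and $\delta'=\delta-2ik$.

Under $SU(1,1)^2$, $\mathcal W$ transforms as a binary form of bidegree $(3,4)$. Moving $(z,w)$ to the origin turns it into
$$\sum_{j,l}\binom3j\binom4l c_{jl}\,z'^jw'^l,\qquad c_{3-j,4-l}=\bar c_{jl}.$$
The cubics $a$ and $b$ acquire the coefficient lists $(a,P,\bar P,\bar a)$ and $(b,Q,\bar Q,\bar b)$, multiplied by $(1-n)^{-3/2}$, where

$$P=e^{-i\omega}z^2+e^{i\omega}\bar z,\qquad Q=e^{-i\omega}(1+2n)+e^{i\omega}z(2+n).\tag{4}$$

Up to a common positive factor,

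$$\begin{aligned}c_{00}&=2t(aT+b),&c_{01}&=w(1+|t|)(aY+b),\\ c_{10}&=2t(PT+Q),&c_{11}&=w(1+|t|)(PY+Q),\\ c_{20}&=2t(\bar PT+\bar Q),&c_{02}&=2|t|\left[aC+(1+\tfrac23\alpha)b\right].\end{aligned}\tag{5}$$

The components of $\nabla f$ along $z$ and $w$ are $(1-n)\overline{c_{10}/c_{00}}$ and $(1-|t|)\overline{c_{01}/c_{00}}$. With $W_0=|a|(1-n)^{-3/2}$ this gives

$$W=W_0\frac{|T-y|}{2\alpha},\qquad|\nabla f|^2=\frac{3|PT+Q|^2/|a|^2+4\beta|Y-y|^2}{|T-y|^2}.\tag{6}$$

Since $|a|\ge1-n$, we have $W_0\ge(1-n)^{-1/2}\geq1$. Direct substitution also gives

$$\operatorname{Im}(Q\bar P)=\tfrac13\operatorname{Im}(b\bar a),\qquad(1-n)\frac{dy}{dz}=-\frac{3(Q+yP)}{a}.\tag{7}$$

The zeros of a real combination of $a$ and $b$ are symmetric under $z\to1/\bar z$. Such a cubic therefore has at most one zero in the disc, and that zero is simple. In particular, $Q+yP\neq0$ whenever $y$ is real.

**Lemma 1.** *A sequence in $M$ with $W$ bounded and $|\nabla f|\to0$ has a subsequence converging to a vacuum. The value of $\omega$ may vary along the sequence. Every vacuum has $W\ge1$.*

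*Proof.* By (6), $|Y-y|=o(|T-y|)$. Since $|\delta|\ge2\alpha$, this gives $W\ge(1-o(1))W_0$. Hence $z$ stays in a compact set. If $|w|\to1$, then $\delta\to0$, so $T$, $Y$ and $y$ have a common real limit along a subsequence. By (6), $Q+yP$ vanishes at the limiting value of $z$, which is impossible. ∎

### 2.2 Supersymmetric AdS₄ vacua

The vacua and their spectra were found in [4], with the dependence on $\omega$ partly numerical. We need a complete list and an ordering of the energies for all $\omega$, so we derive both.

For $w=0$ the only vacuum is the $SO(8)$ point $\mathsf o$ at $z=0$, which has index 0. For $w\ne0$ the vacuum conditions are $y=Y$ and $Q=-PT$. They imply $P\neq0$, because $P$ vanishes only at $z=0$, where $Q\ne0$. Put $(D,F,E)=(c_{20},c_{11},c_{02})/c_{00}$. Then

$$D=-\frac{4i\beta k\bar P}{a\delta},\qquad F=-\frac{(1+|t|)P}{2aw},\qquad E=-\frac{|t|\delta'}{3t\delta}.\tag{8}$$

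With $\nu=8\beta k^2/|\delta|^2$, equations (7) and (8) give

$$|F|^2=\beta\left|\frac Pa\right|^2,\quad|D|^2=2\nu|F|^2,\quad|E|^2=\frac{1+\nu}9,\quad k\,(6|F|^2-1)=0.\tag{9}$$

One more relation follows from covariance. Let $R_j$ be the quartic with coefficient list $(c_{j0},\dots,c_{j4})$. Normalize transvectants so that $(X,X')_m$ has constant term $\sum_l(-1)^l\binom mlX_lX'_{m-l}$. Then

$$(R_j,R_l)_3=0,\qquad\tfrac12(\mathcal W,\mathcal W)_{2,2}=\tfrac13(v,\mathcal W)_{1,0},\qquad v=e^{-i\omega}-e^{i\omega}z.\tag{10}$$

Both identities can be checked in the original frame. There $q_1=1+w^4$ and $q_2=6w^2$ satisfy
$$(q_1,q_2)_3=0,\quad(q_1,q_1)_2=q_2/3,\quad(q_1,q_2)_2=q_1,\quad(q_2,q_2)_2=-q_2.$$
In every frame $v$ has the form $v_0-\bar v_0z'$. When $c_{10}=c_{01}=0$, the lowest components of (10) read

$$\begin{aligned}&c_{00}\bar c_{21}+3c_{02}c_{11}=0,\qquad c_{00}\bar c_{20}+2c_{03}c_{11}=0,\\&c_{00}\bar c_{12}+c_{02}c_{20}+2c_{11}^2=\tfrac13\bar v_0c_{00},\\&c_{00}\bar c_{11}-c_{02}c_{21}+c_{03}c_{20}+2c_{11}c_{12}=\tfrac23v_0c_{11}.\end{aligned}$$

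We eliminate $c_{21}$, $c_{03}$ and $v_0$. The coefficient $c_{12}$ cancels, leaving

$$2F^2\bar D\bar E=|F|^2(1+3|E|^2-4|F|^2)-\tfrac12|D|^2=\tfrac23|F|^2(2-\nu-6|F|^2).\tag{11}$$

If $k=0$, this gives $|F|^2=1/3$. If $k\ne0$, then $|F|^2=1/6$, and the squared modulus of (11) becomes $3(1-\nu)^2=\nu(1+\nu)$. Thus $\nu=\frac12$ or $\nu=3$.

In the coordinates $x=(\sqrt3z',2w')$,

$$f=\text{const}+\tfrac12|x|^2+\tfrac12\operatorname{Re}(x^T\mathcal Mx)+O(|x|^3),\qquad\mathcal M=\begin{pmatrix}2D&2\sqrt3F\\2\sqrt3F&3E\end{pmatrix}.$$

The Hessian has eigenvalues $1\pm m_j$, where $m_j$ are the singular values of $\mathcal M$. By (9) and (11),
$$m_1^2+m_2^2=1+\nu+8(3+\nu)|F|^2,\qquad m_1m_2=\big|4-2\nu-24|F|^2\big|.$$
All vacua are therefore nondegenerate, with the following data.

| Symmetry | $\nu$ | $m_1,\ m_2$ | Index |
|---|---|---|---|
| $U(3)$ | $0$ | $(\sqrt{17}\pm1)/2$ | 2 |
| $G_2$ | $1/2$ | $\sqrt6,\ 1/\sqrt6$ | 1 |
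| $SU(3)$ | $3$ | $\sqrt6,\ \sqrt6$ | 2 |

**The $U(3)$ vacua.** Here $y=\mp1$. Each sign allows at most one $z$, and $T=-Q/P$ then fixes $t$. We call these vacua $\mathsf u_\pm$. They are known in closed form [4]. With $\mu^3=\tan(\pi/4-\omega)$, the vacuum $\mathsf u_+$ has $t<0$ and
$$\frac{1+iz}{1-iz}=\mu e^{i\pi/6},\qquad\alpha=\frac{2\mu^2}{1-\mu^2+\mu^4}.$$
Consequently

$$\cos^22\omega=\frac{\alpha^3}{2+3\alpha},\qquad W^4=\frac{3\beta^2}{\alpha(2+3\alpha)}.\tag{12}$$

The vacuum $\mathsf u_-$ is the reflection of $\mathsf u_+$. It is absent at $\omega=0$, where $a+b=(1+z)^3$.

**Rigidity for $k\ne0$.** Rotate $z'$ so that $a>0$, and let $\lambda=P/a$ in that frame. The two cubics then have the coefficient lists
$$W_0(1,\lambda,\bar\lambda,1),\qquad-W_0(Y,\lambda T,\bar\lambda\bar T,\bar Y).$$
Equation (11) says $DE/F^2=2(1-\nu)$. By (8) this means

$$|\lambda|^2=\frac1{6\beta},\qquad\lambda^3=\frac{ik\delta'}{9\beta(1-\nu)\delta^2}.\tag{13}$$

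So $t$ determines the pair of cubics in the moved frame, up to rotation and scale.

Consider two vacua with the same $t$, possibly at different $\omega$. They are related by an element of $SU(1,1)$ that carries one pair $(a,b)$ to a real multiple of the other. This element preserves the zeros $0,\infty$ of the Hessian covariant of $a$, so it is a rotation. Comparing the phases of $a$ and $b$ shows that it is $z\to\pm z$, and that the lower sign shifts $\omega$ by $\pi/2$.

**The $G_2$ vacua.** On the surface $w=z$ we have $c_{10}=c_{01}$, so this surface is invariant under the gradient flow. Its vacua satisfy

$$e^{-2i\omega}=-\frac{e^{-3i\chi}}{|z|}\,\frac{1+n(4+3n)e^{4i\chi}}{3+4n+z^4}.\tag{14}$$

The right side has unit modulus exactly when $\sin^22\chi=4\alpha\beta/(15+16\alpha)$. This is the curve $\nu=\frac12$. By rigidity, every vacuum with $\nu=\frac12$ has $w=\pm z$.

The curve consists of one arc in each quadrant of the $z$-disc, with both ends on the boundary. Nondegeneracy makes $\omega$ locally injective, hence monotonic, along each arc.

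On the arc $0<\chi<\pi/2$, the denominator in (14) has positive real part. The numerator $1+n(4+3n)e^{4i\chi}$ is real only at $\chi=\pi/4$, where it is positive because $n<1/13$. Both tend to 8 at the two ends. Hence $\omega$ sweeps the interval $(-\pi/2,\pi/4)$ modulo $\pi$.

The rotation $z\to iz$ shifts $\omega$ by $-\pi/4$. For $0<\omega<\pi/4$ there are thus exactly three $G_2$ vacua:

- $\mathsf g_+$, with $0<\chi<\pi/2$;
- $\mathsf g_-$, with $\pi<\chi<3\pi/2$;
- $\mathsf g_0$, with $-\pi/2<\chi<0$.

As $\omega\to0$, $\mathsf g_-$ runs to the boundary and $W(\mathsf g_-)\to\infty$. The other two persist.

The tangent $(\sqrt3,2)$ to the invariant surface is an eigenvector of $\mathcal M$ with eigenvalue $2D+4F$. Its modulus is at least $2/\sqrt6$, so it equals $\sqrt6$. The negative direction at a $G_2$ vacuum therefore lies in the surface $w=\pm z$.

**The $SU(3)$ vacuum.** For $\nu=3$ we have $k^2=12\alpha^2/(5+8\alpha)$, and $\sin^22\phi\le1$ requires $\alpha\le\frac12$. We evaluate two invariants in both frames.

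The discriminant $(|a_0|^2-|a_1|^2)^2-4|a_0\bar a_1-a_1^2|^2$ of $a$ equals 1. By (13),
$$W_0^{-4}=1-6|\lambda|^2-3|\lambda|^4+8\operatorname{Re}\lambda^3=\frac{\alpha(5+2\alpha)(5+6\alpha)}{12\beta^3}.$$

The quartic $(a,b)_1$ has a coefficient list $(\varpi_0,\varpi_1,\varpi_2,-\bar\varpi_1,-\bar\varpi_0)$. The first three entries are $(1,\frac12e^{2i\omega},0)$ in the original frame and $-W_0^2(\lambda\delta,\frac12\bar\lambda\bar\delta',\frac23ik)$ in the moved frame. Equating the two $3\times3$ Hankel determinants gives
$$\tfrac12\sin4\omega=W_0^6\left[\frac{16k^3}{27}-\frac{k}{36\beta}\operatorname{Re}\frac{\delta'^3}{\delta}\right]=W_0^6k^3\frac{(5+2\alpha)^2(5+6\alpha)}{108\beta^2}.$$

So there is no such vacuum at $\omega=0$. For $0<\omega<\pi/4$ it has $k>0$ and

$$\sin^24\omega=\frac{1024\,\alpha^3\beta^5(5+2\alpha)}{(5+6\alpha)(5+8\alpha)^3},\qquad W^4=\frac{768\,\beta^5}{\alpha(5+2\alpha)(5+6\alpha)(5+8\alpha)^2}.\tag{15}$$

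The first expression increases from 0 to 1 on $0<\alpha\le\frac12$. Hence $W$ is bounded when $\omega$ ranges over a compact subinterval of $(0,\pi/4)$. By Lemma 1 and nondegeneracy, the number of these vacua is constant on $(0,\pi/4)$.

At $\omega=\pi/8$, equation (15) forces $t=i(2-\sqrt3)$. Rigidity then leaves only the known solution $z=(2-\sqrt3)e^{3\pi i/4}$. There is thus exactly one $SU(3)$ vacuum, which we call $\mathsf s$.

Finally we compare energies. Equations (12) and (15) give
$$W(\mathsf u_\pm)^{12}\sin^24\omega=\frac{108\beta^8(2-\alpha)}{(2+3\alpha)^5}<9,$$
$$W(\mathsf s)^{12}\sin^24\omega=\frac{2^{34}3^3\beta^{20}}{(5+2\alpha)^2(5+6\alpha)^4(5+8\alpha)^9}\ge\frac{2^{34}3^3}{5^{15}}>15.$$
The first function is maximal at $\alpha=1$. The second bound uses
$$(1+\tfrac25\alpha)^2(1+\tfrac65\alpha)^4(1+\tfrac85\alpha)^9\le(1+\tfrac43\alpha)^{15}\le\beta^{20}.$$
Therefore

$$W(\mathsf s)>W(\mathsf u_\pm),\qquad0<\omega<\pi/4.\tag{16}$$

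### 2.3 BPS equations for Janus solutions

Take the metric $ds^2=e^{2A(r)}ds^2_{AdS_3}+dr^2$, with $AdS_3$ radius $\ell$, and scalars $x(r)$. The BPS equations of [8, 11] are

$$x'=-\frac{A'}W\nabla W+\frac{\kappa e^{-A}}{\ell W}J\nabla W,\qquad A'^2=W^2-\frac{e^{-2A}}{\ell^2}.\tag{17}$$

Here $J$ is the complex structure and $\kappa=\pm1$ is the chirality of the preserved supercharge. The reflection $r\to-r$ reverses $\kappa$, so we set $\kappa=1$.

With $d\tau=W\,dr$, consider the smooth system

$$\dot x=-\sin\theta\,\nabla f+\cos\theta\,J\nabla f,\qquad\dot\theta=\cos\theta\,(1-|\nabla f|^2).\tag{18}$$

Given a solution with $|\theta|<\pi/2$, define $e^{-A}=\ell W\cos\theta$. Since $\dot f=-\sin\theta\,|\nabla f|^2$, we find $A'=W\sin\theta$, and (17) follows.

The boundaries $\theta=\pm\pi/2$ are invariant. On them (18) reduces to the equation of a flat RG flow. A $p_-/p_+$ **interface** is an orbit of (18) from $(p_-,-\pi/2)$ to $(p_+,\pi/2)$. These fixed points are hyperbolic when the vacua are nondegenerate. The orbit then gives a smooth solution for all real $r$, asymptotic to the two $AdS_4$ vacua.

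## 3 Janus solutions from RG flows

This section applies to any Kähler manifold $M$ and any $W=e^{K/2}|\mathcal W|$ with $\mathcal W$ holomorphic. A *flow line* is a solution of $\dot x=-\nabla f$, and so runs from the infrared to the ultraviolet.

The flow lines leaving a nondegenerate vacuum $q$ fill its descending manifold $\mathcal D(q)$, of dimension $i(q)$. Near a nondegenerate vacuum $p$, the local stable manifold is a graph. It is therefore the zero set of a map $h_p$ with values in $\mathbb R^{i(p)}$.

We write $q\succ p$ if, inside this neighbourhood of $p$, $\mathcal D(q)$ contains an embedded cube $I^{i(p)}\times I^{i(q)-i(p)}$ with the following property. On every slice $I^{i(p)}\times\{\text{pt}\}$, the map $h_p$ has no boundary zero and has nonzero degree. We will use three cases:

- $q\succ q$ always holds.
- If $i(p)=0$, one flow line from $q$ to $p$ suffices.
- If $i(q)=2$ and $i(p)=1$, it suffices that $h_p$ have opposite signs at the ends of an arc in $\mathcal D(q)$ transverse to the flow.

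By a *$d$-parameter family* we mean that there is a solution for every point of a $d$-dimensional cube, and that different points give different solutions.

**Theorem 1.** *Let $q,p_-,p_+$ be nondegenerate vacua with $q\succ p_-$ and $q\succ p_+$. Then there is a $d$-parameter family of $p_-/p_+$ interfaces, with*
$$d=\dim_{\mathbb R}M-i(p_-)-i(p_+).$$
*Each has a single turning point of $A$, and this point lies near $q$.*

*Proof.* Choose holomorphic normal coordinates at $q$ in which $\mathcal M=\operatorname{diag}(m_j)$ with $m_j\ge0$. Nondegeneracy means $m_j\ne1$, and $i(q)$ counts the $m_j>1$.

Near $q$ we have $|\nabla f|<\frac12$. We may therefore use $\sigma$, defined by $\tanh\sigma=\sin\theta$, as the independent variable. Equation (18) becomes

$$\frac{dx_j}{d\sigma}=ie^{i\theta}(x_j+m_j\bar x_j)+R_j(\sigma,x).\tag{19}$$

Here $R=O(|x|^2)$ and $\partial_xR=O(|x|)$, uniformly in $\sigma$. We solve (19) on $[-\sigma_0,\sigma_0]$ with the conditions

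$$\operatorname{Im}x_j(\pm\sigma_0)=\eta_j^\pm\quad(m_j>1),\qquad x_j(0)=\eta^0_j\quad(m_j<1).\tag{20}$$

*Step 1: for $m>1$, the homogeneous linear equation has no nonzero bounded solution on $\mathbb R$.* Put $\psi=e^{-i\theta}x/\cos\theta$. Then

$$\frac{d\psi}{d\sigma}=ime^{-i\theta}\bar\psi,\qquad\frac d{d\sigma}\operatorname{Im}\psi^2=2m\cos\theta\,|\psi|^2.\tag{21}$$

The limiting equations at $\sigma=\pm\infty$ have outward growth rates $m-1$ and $-(m+1)$. A bounded $x$ must decay at the second rate at both ends, so $\psi\to0$ at both ends. Integrating (21) gives $\psi=0$.

*Step 2: a uniform linear estimate.* Replace $R$ by a given source. We claim that, for large $\sigma_0$,
$$\|x\|_\infty\le K_0(|\eta|+\|R\|_\infty)$$
with $K_0$ independent of $\sigma_0$.

Suppose not. Then for some component there are solutions of norm 1 whose data and sources tend to zero as $\sigma_0\to\infty$. Consider the points where the norm is attained.

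If these points stay bounded, a subsequence converges to a nonzero bounded homogeneous solution on $\mathbb R$. Step 1 excludes this for $m>1$, and the condition $x(0)=0$ excludes it for $m<1$.

If they tend to $+\infty$, we translate them to the origin. The limit is a nonzero bounded solution of $dx/d\sigma=-(x+m\bar x)$, on $\mathbb R$ or on a half-line extending to $-\infty$. Boundedness at $-\infty$ forces $\operatorname{Re}x=0$, and also $\operatorname{Im}x=0$ if $m<1$. For $m>1$, $\operatorname{Im}x$ vanishes either by boundedness at $+\infty$ or by (20) at the endpoint. This is a contradiction. The case of points tending to $-\infty$ is the same.

The estimate gives uniqueness. It also gives existence, since (20) imposes as many conditions as there are integration constants.

*Step 3: the nonlinear problem.* By Step 2 and the contraction principle, (19) and (20) have a unique small solution for $|\eta|\le\varepsilon$. It depends continuously on $\eta$, and $\varepsilon$ is independent of $\sigma_0$.

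Near $q$, the manifold $\mathcal D(q)$ is a graph $\Phi$ over the coordinates $\operatorname{Im}x_j$ with $m_j>1$. Any limit of $x(\sigma_0+\cdot)$ as $\sigma_0\to\infty$ is a reparametrized flow line that stays near $q$ at all earlier times. It therefore lies on this graph. The same holds at the other end, with time reversed. By compactness,

$$x(\pm\sigma_0)\to\Phi(\eta^\pm)\quad\text{uniformly in }\eta.\tag{22}$$

*Step 4: matching.* Choose a time $\tau_0$ such that flowing backwards for $\tau_0$ carries the two cubes for $p_\pm$ into the part of $\mathcal D(q)$ covered by Step 3. This makes $\eta^\pm$ a continuous injective function of cube coordinates $(a_\pm,b_\pm)\in I^{i(p_\pm)}\times I^{i(q)-i(p_\pm)}$.

Continue the solution of Step 3 with (18), for a further time $\tau_0$ beyond each end. The local stable manifold of $(p_+,\pi/2)$ is the zero set of a continuous extension of $h_{p_+}$. Likewise, the local unstable manifold of $(p_-,-\pi/2)$ is the zero set of a continuous extension of $h_{p_-}$.

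Evaluate these two maps at the two endpoints. By (22), the resulting function of $(a_+,a_-)$ converges uniformly to the product of the maps in the definition of $\succ$. For a fixed large $\sigma_0$ it has nonzero degree, and hence a zero, for every $(b_+,b_-,\eta^0)$. Each zero gives a $p_-/p_+$ interface.

Outside $[-\sigma_0,\sigma_0]$ the angle $\theta$ remains near $\pm\pi/2$, so there is only one turning point. The solution therefore determines $\eta$ through (20), and different $(b_+,b_-,\eta^0)$ give different solutions. The number of these parameters is
$$\big(i(q)-i(p_+)\big)+\big(i(q)-i(p_-)\big)+\big(\dim_{\mathbb R} M-2i(q)\big)=d.\qquad∎$$

Step 1 holds for every $m>1$. The theorem thus needs no condition on the spectrum of $q$ beyond nondegeneracy.

## 4 RG flows in the SU(3) sector

We say that a flow line *escapes* if it reaches $W<1$. A flow line that does not escape exists for all time and has $\int|\nabla f|^2d\tau<\infty$. By Lemma 1 and nondegeneracy, it converges to a vacuum. Escaping and converging to $\mathsf o$ are both open conditions on the initial point and on $\omega$.

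### 4.1 Invariant regions

For $w\neq0$ put $X_1=\sin2\phi$ and $X_2=-\operatorname{Im}y$. Along a flow line, (5) and (7) give
$$\dot\phi=2\alpha\gamma\operatorname{Im}\frac{Y-y}{T-y},\qquad\dot y=\frac{3(Q+yP)}a\ \overline{\left(\frac Pa+\frac{Q+yP}{a(T-y)}\right)}.$$
With $\Lambda=|Q+yP|^2/(|a|^2|T-y|^2)$, it follows that

$$\begin{aligned}\dot X_1&=\frac{4\alpha C}{|T-y|^2}\Big[\big(C-(1+2\alpha)\operatorname{Re}y\big)X_1+2\alpha\gamma C\,X_2\Big],\\\dot X_2&=\frac{6\beta\Lambda}\gamma X_1+\big(3|P/a|^2-1-3\Lambda\big)X_2.\end{aligned}\tag{23}$$

Both off-diagonal coefficients are nonnegative. Hence the surface $\Sigma=\{X=0\}$ is invariant, and the closed cones $X_1,X_2\ge0$ and $X_1,X_2\le0$ are forward invariant. So are the regions

$$\mathcal Q_1=\{0<\phi<\pi/2,\ X_2\ge0\},\qquad\mathcal Q_2=\{\pi/2<\phi<\pi,\ X_2\le0\}.$$

The vacua in $\mathcal Q_1$ are $\mathsf g_+$ (with $w=z$), $\mathsf g_-$ (with $w=-z$) and $\mathsf s$. The only vacuum in $\mathcal Q_2$ is $\mathsf g_0$ (with $w=-z$). We take $\mathsf u_+$ at $\phi=\pi/2$, between the two regions.

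At $\mathsf u_\pm$ the matrix of (23) is
$$\begin{pmatrix}-2&2\gamma\\2/\gamma&-1\end{pmatrix},$$
with eigenvalues $(-3\pm\sqrt{17})/2$. The eigenvectors of the positive eigenvalue have entries of equal sign. Those of the negative eigenvalue have entries of opposite sign. Pairing $X$ with the two left eigenvectors gives two consequences.

First, the pairing for the positive eigenvalue grows near $\mathsf u_\pm$ on the two cones. So no flow line in $\mathcal Q_1$ or $\mathcal Q_2$ converges to $\mathsf u_\pm$.

Second, a flow line with $X_1X_2<0$ has had this sign at all earlier times. The other pairing then grows backwards in time near $\mathsf u_\pm$. So no such flow line comes from $\mathsf u_\pm$.

Exactly one of the two descending directions at $\mathsf u_+$ is normal to $\Sigma$. The circle of flow lines leaving $\mathsf u_+$ therefore consists of two lines in $\Sigma$, an open half circle in $\mathcal Q_1$, and an open half circle in $\mathcal Q_2$.

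The fates of the two lines in $\Sigma$ can be read off from (6). On this part of $\Sigma$,
$$W=W_0\left|1+\frac{1+y}{2\alpha}\right|.$$
The curve $y=-1$ lies at the level $W(\mathsf u_+)$. The two lines leave it on opposite sides and cannot cross it again. On the side $y>-1$ we have $W\ge W_0\ge1$, so that line converges to $\mathsf o$. The other side contains no vacuum, so that line escapes.

The two flow lines leaving a $G_2$ vacuum stay in $w=\pm z$ and in their own region. The only other vacuum available to them is $\mathsf o$. By (16), no flow line runs from $\mathsf u_\pm$ to $\mathsf s$. Using $\iota$ for $\mathsf u_-$, we have proved the following.

**Lemma 2.** *A flow line leaving a $G_2$ vacuum escapes or converges to $\mathsf o$. A flow line leaving $\mathsf u_\pm$ or $\mathsf s$ escapes, converges to $\mathsf o$, or converges to a $G_2$ vacuum.*

### 4.2 Flows into the index-two vacua

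For a $G_2$ vacuum $\mathsf g$, set $\epsilon(\mathsf g)=1$ if one of its two flow lines escapes and the other converges to $\mathsf o$. Set $\epsilon(\mathsf g)=0$ otherwise. By openness, $\epsilon(\mathsf g)$ is independent of $\omega$. Near $\mathsf g$, a point with $h_{\mathsf g}\ne0$ shares the fate of the line selected by the sign of $h_{\mathsf g}$.

Let $q$ have index two, and consider the circle of flow lines leaving it. By Lemma 2 and the preceding remark, those converging to $\mathsf g$ form a compact set. A fixed flow time carries a neighbourhood of this set close to $\mathsf g$, where the set is the zero locus of $h_{\mathsf g}$. We may take the neighbourhood to be a finite union of arcs, or the whole circle.

Let $N(q,\mathsf g)$ be the number, modulo 2, of these arcs on whose ends $h_{\mathsf g}$ has opposite signs. This is the mod 2 intersection number of the circle with the stable manifold of $\mathsf g$. If it equals 1, then $q\succ\mathsf g$.

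Outside the arcs every fate is an open condition, and on the arcs $h_{\mathsf g}$ depends continuously on $\omega$. Hence $N(q,\mathsf g)$ is locally constant in $\omega$. This includes $\omega=0$ for the vacua that exist there.

Now let $H$ be a half circle from a line converging to $\mathsf o$ to an escaping line. Along $H$ the fate changes only across a sign change of some $h_{\mathsf g}$ with $\epsilon(\mathsf g)=1$. Counting only the arcs in $H$, we obtain

$$\sum_{\mathsf g}\epsilon(\mathsf g)N(H,\mathsf g)=1\pmod2.\tag{24}$$

Applied to the half circle of $\mathsf u_+$ in $\mathcal Q_2$, this gives $\epsilon(\mathsf g_0)=N(\mathsf u_+,\mathsf g_0)=1$.

For $\mathsf s$ it suffices to take $\omega=\pi/8$. The reflection $\iota$ is then a symmetry exchanging $\mathsf g_+$ and $\mathsf g_-$. On its invariant fixed surface, $z=\varrho\, e^{3\pi i/4}$ with $\varrho$ real and $\phi=\pi/4$, equation (6) gives
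$$W=W_0\left|\gamma-\tfrac12\upsilon(\gamma^2-1)\right|,\qquad\upsilon=\frac{3\varrho(1-\varrho)}{1+\varrho^3}<1.$$

For $0<\varrho<1$, $W$ has a local maximum in $\gamma$ on the ridge $\gamma\upsilon=1$. Along this ridge $W$ diverges at both ends. Its minimum on the ridge is a vacuum with $t\in i\mathbb R_+$ and $t\neq z^2$, so it is $\mathsf s$.

Thus $\mathsf s$ is a saddle within the fixed surface. Its two flow lines there leave on opposite sides of the ridge and cannot cross it. On the side $\gamma\upsilon<1$ we have $W\ge W_0\ge1$, so that line converges to $\mathsf o$. The other side contains no vacuum, so that line escapes.

These two lines bound half circles $H$ and $\iota H$ in $\mathcal Q_1$. By symmetry $\epsilon(\mathsf g_+)=\epsilon(\mathsf g_-)$, and (24) forces both to equal 1. It then gives
$$N(\mathsf s,\mathsf g_\pm)=N(H,\mathsf g_\pm)+N(\iota H,\mathsf g_\pm)=N(H,\mathsf g_+)+N(H,\mathsf g_-)=1.$$
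These values hold throughout $0<\omega<\pi/4$. On one side of each such crossing the flow lines converge to $\mathsf o$, so $\mathsf s\succ\mathsf o$ as well.

Finally, (24) for the half circle of $\mathsf u_+$ in $\mathcal Q_1$ gives
$$N(\mathsf u_+,\mathsf g_+)+N(\mathsf u_+,\mathsf g_-)=1.$$
For small $\omega$ we have $W(\mathsf g_-)>W(\mathsf u_+)$, so the second term vanishes. By constancy, $N(\mathsf u_+,\mathsf g_+)=1$ for all $0\le\omega<\pi/4$.

Reflecting with $\iota$, we conclude that

$$\mathsf u_+\succ\mathsf o,\mathsf g_0,\mathsf g_+;\qquad\mathsf u_-\succ\mathsf o,\mathsf g_0,\mathsf g_-;\qquad\mathsf s\succ\mathsf o,\mathsf g_+,\mathsf g_-.\tag{25}$$

All three statements hold for $0<\omega<\pi/4$, and the first also holds at $\omega=0$. This proves the existence of the flows into the $U(3)$ and $SU(3)$ vacua found numerically in [5, 6, 7].

## 5 Supersymmetric Janus solutions with ω = 0

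At $\omega=0$ the vacua are $\mathsf o$, the two $G_2$ points $\mathsf g_0$ and $\mathsf g_+$, and the $U(3)$ point $\mathsf u_+$. We apply Theorem 1 with $q=\mathsf u_+$ and use (25).

**Theorem 2.** *At $\omega=0$, any two distinct supersymmetric vacua of the $SU(3)$ invariant sector are joined by smooth supersymmetric Janus solutions. The $SO(8)/G_2$, $SO(8)/U(3)$, $G_2/G_2$ and $G_2/U(3)$ families have $3$, $2$, $2$ and $1$ parameters, respectively.*

The scalars stay in a compact subset of $M$. By the consistent truncation on $S^7$ [17], these solutions uplift to smooth solutions of eleven-dimensional supergravity. They include interfaces between ABJM theory and its $N=2$ mass-deformed fixed point, and between that fixed point and either $G_2$ theory.

## 6 Supersymmetric Janus solutions with ω ≠ 0

For $\omega\neq0$ we may take $q$ to be any of $\mathsf u_+$, $\mathsf u_-$ and $\mathsf s$. Theorem 1 and (25) give our main result.

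**Theorem 3.** *For every $0<\omega<\pi/4$ and either chirality, there are smooth nonconstant supersymmetric Janus solutions with the following limits as $r\to\pm\infty$, in either order.*

| Type | Pairs of vacua | Parameters |
|---|---|---|
| $SO(8)/G_2$ | $\mathsf o/\mathsf g_0,\ \mathsf o/\mathsf g_+,\ \mathsf o/\mathsf g_-$ | 3 |
| $SO(8)/U(3)$ | $\mathsf o/\mathsf u_+,\ \mathsf o/\mathsf u_-$ | 2 |
| $SO(8)/SU(3)$ | $\mathsf o/\mathsf s$ | 2 |
| $G_2/G_2$ | any two of $\mathsf g_0,\mathsf g_+,\mathsf g_-$, equal or not | 2 |
| $G_2/U(3)$ | $\mathsf g_0/\mathsf u_+,\ \mathsf g_0/\mathsf u_-,\ \mathsf g_+/\mathsf u_+,\ \mathsf g_-/\mathsf u_-$ | 1 |
| $G_2/SU(3)$ | $\mathsf g_+/\mathsf s,\ \mathsf g_-/\mathsf s$ | 1 |

Solutions with equal $G_2$ ends are nonconstant because their turning point lies near a vacuum of index two.

At $\omega=\pi/8$, the vacuum $\mathsf g_0$ is called $\overline G_2$ in [11], and $\mathsf g_\pm$ are both called $G_2$. The $G_2/G_2$ plateau solutions of [11] that pass near $U(3)$ or $SU(3)$ thus have counterparts that end on the $G_2$ vacua.

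## 7 Conclusions and discussions

We have proved that two supersymmetric vacua are joined by a supersymmetric interface whenever both flow to a common nondegenerate infrared vacuum, in the sense of section 3. They need not be related by a flow themselves, as the $G_2/G_2$ interfaces show. In the $SU(3)$ sector of dyonic $SO(8)$ supergravity we verified this hypothesis analytically for all $\omega$.

The result does not classify all Janus solutions, and it does not give them in closed form. For $\omega\neq0$, six pairs have no common infrared vacuum of the required kind among the flows (25):
$$\mathsf g_+/\mathsf u_-,\quad\mathsf g_-/\mathsf u_+,\quad\mathsf g_0/\mathsf s,\quad\mathsf u_+/\mathsf u_-,\quad\mathsf u_+/\mathsf s,\quad\mathsf u_-/\mathsf s.$$
We neither construct nor exclude interfaces for these pairs. In particular, the numerical $U(3)/U(3)$ solution of [11] remains without a proof.

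Theorem 1 holds for any number of chiral multiplets. A common infrared vacuum in a larger truncation could therefore settle some of the remaining pairs. The theorem also reduces the corresponding existence question in $ISO(7)$ supergravity [12] to a question about flat domain walls.
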